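# Rare event asymptotics for the giant component in percolation on the hypercube and other regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large deviations of component sizes in sparse random graphs that carry a geometry. Each edge of a connected $d$-regular graph on $n$ vertices is retained with probability $c/d$, and $d\to\infty$. For every such sequence of graphs we give a variational formula, at speed $n$, for the probability of a component of prescribed linear size. The formula shows that the upper tail of the largest component is universal: its rate is the same as on the complete graph.

The lower tail depends on the geometry. On the hypercube, and on the Cartesian powers of any fixed connected regular graph, we prove that the whole sequence of component sizes satisfies a Large Deviation Principle (LDP) at speed $n/d$. The rate function is an isoperimetric quantity multiplied by an explicit surface tension. For the largest component of the hypercube, between one half of its typical size and its typical size, the rate function is a multiple of Takagi's nowhere differentiable function. We also identify the shape of the conditioned component.

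## 1 Introduction

How unlikely is a giant component of the wrong size, and what does a sparse random graph look like when this happens? For the Erdős–Rényi graph the decay rates are known [27, 29, 8, 5], and they have been extended to inhomogeneous graphs given by a kernel [4]. Bhamidi, Budhiraja, Dupuis and Wu [7] treated the configuration model. They computed the cost of a component with a prescribed degree profile from an exploration process, conjectured the rates for several components and for the largest one in the regular case, and proposed exploration as a tool for other sparse models.

All these models are of mean-field type, so that splitting the giant component has a cost proportional to the volume. This need not be so when the edges are confined to a host graph. Local weak limits, whose large deviations are described in [10], cannot decide the matter, because they do not distinguish one giant component from several.

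In this paper we consider percolation with parameter $p=c/d$ on a connected $d$-regular graph $G$ with $n$ vertices, where $d\to\infty$. Let $L_1\ge L_2\ge\cdots$ be the component sizes, and let $y$ be the largest solution of $y=1-e^{-cy}$. Our first main result (Theorem 2.3) evaluates the probability of the analogue of the event studied in [7],
$$E^{n,\varepsilon}(x)=\{\text{some component has size in }[(x-\varepsilon)n,(x+\varepsilon)n]\}.$$
It implies that, whatever the host graph,
$$P\{L_1\ge xn\}\approx\exp\Big\{-n\Big[x\log\frac{x}{1-e^{-cx}}+(1-x)\log\frac{1-x}{e^{-cx}}\Big]\Big\},\qquad y<x\le1. \tag{1.1}$$

The best studied host graph after the complete graph is the hypercube $\{0,1\}^d$. There $L_1\sim y2^d$ for $c>1$, just as in the Erdős–Rényi graph [1, 9]; see [16] for other product graphs. Our second main result (Theorem 2.4) shows that this analogy breaks down for the lower tail. A special case reads
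$$P\{L_1\approx x\,y2^d\}\approx\exp\Big\{-cy^2\,\tau(x)\,\frac{2^d}{d}\Big\},\qquad \tfrac12\le x\le1, \tag{1.2}$$
where
$$\tau(x)=\sum_{k\ge0}2^{-k}\operatorname{dist}(2^kx,\mathbb Z)$$
is Takagi's continuous, nowhere differentiable function [30]. One consequence is that the cheapest way to lose at least a third of the giant component is to cut it into two equal halves.

The closest earlier work is that of Anastos, Diskin, Lichev and Zhukovskii [3]. They found the exponent of the lower tail on the hypercube up to a constant factor, and used it to determine the orders of the diameter and mixing time of the giant component. To our knowledge, neither an LDP nor the sharp constant in either tail was known. On $\mathbb Z^2$ and $\mathbb Z^3$ the counterpart of (1.2) is the Wulff construction [2, 12], in which the surface tension is not explicit. For spatial models with long edges see [22].

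### 1.1 Proof techniques and overview of contributions

At speed $n$ we use a directed version of the exploration process, which goes back to [26] and was applied to large deviations in [8]. Together with Kostochka's bound on the number of spanning trees [24], it expresses the probability that a given set is a component as a product over vertices. We sum this product by a low-complexity argument of the kind used in [13, 6]. A convexity property of the resulting functional gives (1.1).

At speed $n/d$ errors of size $e^{o(n)}$ are no longer affordable. There are three difficulties.

1. **Entropy.** The possible interfaces between components must be described with entropy $o(n/d)$. We show that every colouring of the components agrees, on all but $n(\log d)^6/d$ vertices of the large clusters, with a member of a deterministic family of size $e^{o(n/d)}$. This step refines the sprinkling argument of [1].

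2. **The constant.** Sprinkling uses only part of the edge probability and so loses the constant. Once the interface is fixed, we therefore expose the edges in a different order, with the interface last. This yields the exact cost $py^2$ per interface edge.

3. **Exceptional vertices.** At a cost of order $n/d$ one can disturb a set of vertices that touches as many edges as the whole interface. We prove a version of Friedgut's junta theorem [18] which tolerates the deletion of such a set, and deduce that these vertices cannot shorten the interface. The proof uses semigroup interpolation as in [14]. Isoperimetric inequalities on the cube that mix edge and vertex boundaries were considered by Kahn and Park [23].

### 1.2 Organization of the paper

Section 2 states the results and derives the corollaries for the hypercube. Section 3 contains the exploration and concentration estimates. Theorem 2.3 is proved in Section 4. Sections 5 and 6 prove the upper and lower bounds at speed $n/d$. Three deterministic lemmas used in Section 5 are proved in Section 7.

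### 1.3 Notation

We write $V$ for the vertex set, $[Q]=\{1,\dots,Q\}$, and $d_S(v)$ for the number of neighbours of $v$ in $S$. For $a\in\mathbb R^V$ let $(Ma)_v=d^{-1}\sum_{u\sim v}a_u$. Put
$$h(s)=-s\log s-(1-s)\log(1-s),\qquad R(s\|t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t},$$
with the usual conventions at $0$ and $1$.

A *colouring* is a map $f:V\to[Q]$, and $\partial f$ is the set of edges whose endpoints have different colours. We use the same notation for partitions. An event is *negligible* if its probability $P_n$ satisfies $(d/n)\log P_n\to-\infty$. Implicit constants may depend on all fixed parameters. The symbol $o_\delta(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in the graph.

## 2 Assumptions and Results

### 2.1 The model and assumptions

Fix $c>0$. Let $G_p$ be the random subgraph of $G$ in which the edges are open independently with probability $p=c/d$. Let $g(u)=1-e^{-cu}$, and let $y=y(c)$ be the largest fixed point of $g$. Thus $y>0$ exactly when $c>1$.

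**Assumption 2.1.** $G$ runs through a sequence of connected simple $d$-regular graphs on $n$ vertices, and $d\to\infty$.

No relation between $n$ and $d$ is required. For the finer results we assume a product structure.

**Assumption 2.2.** We have $c>1$ and $G=H^m$ with $m\to\infty$, where $H$ is a fixed connected $r$-regular simple graph on $q\ge2$ vertices.

Here two vertices of $H^m$ are adjacent if they differ in exactly one coordinate and are adjacent there. Hence $n=q^m$ and $d=rm$. The hypercube is the case $H=K_2$. Hamming graphs and tori of fixed side length are also included.

### 2.2 Large deviation asymptotics on general regular graphs

For $a\in[0,1]^V$ and $x\in(0,1]$ define
$$F(a)=\frac1n\sum_vR\big(a_v\,\|\,g((Ma)_v)\big),\qquad I_G(x)=\inf\Big\{F(a):\sum_va_v=xn\Big\}.$$

**Theorem 2.3.** Suppose Assumption 2.1 holds.

(i) For every $x\in(0,1]$,
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\Big|\frac1n\log P\{E^{n,\varepsilon}(x)\}+I_G(x)\Big|=0.$$

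(ii) For every $x\in(y,1]$,
$$\lim_{n\to\infty}\frac1n\log P\{L_1\ge xn\}=-R(x\|1-e^{-cx}).$$

### 2.3 Rate function

Suppose now that Assumption 2.2 holds. The sequence $\Lambda=(L_i/(yn))_{i\ge1}$, padded with zeros, takes values in
$$\mathcal A=\Big\{a_1\ge a_2\ge\cdots\ge0:\ \sum_ia_i\le1/y\Big\}.$$
This space is compact in the supremum norm.

For a partition $\pi$ of the vertex set of $H^k$, let $s(\pi)\in\mathcal A$ list the densities of its parts in decreasing order, and let $\operatorname{per}(\pi)=|\partial\pi|/q^k$. Define
$$\Phi(a)=\lim_{\varepsilon\downarrow0}\ \inf\big\{\operatorname{per}(\pi):k\ge1,\ \pi\text{ a partition of }H^k,\ \|s(\pi)-a\|_\infty<\varepsilon\big\}.$$
The function $\Phi$ is lower semicontinuous by construction, and it is infinite when $\sum_i a_i>1$.

### 2.4 LDP for the component sizes on product graphs

**Theorem 2.4.** Under Assumption 2.2, $\Lambda$ satisfies an LDP in $\mathcal A$ with speed $n/d$ and rate function $cy^2\Phi$.

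The upper bound comes from the following description of the components. Let $B^*$ be the set of vertices in components of $G_p$ with at least $(\log d)^2$ vertices. Call a colouring *admissible* if it is constant on every component of $G_p$.

**Theorem 2.5.** Suppose Assumption 2.2 holds, and fix $Q\in\mathbb N$ and $b,\eta>0$. There is a constant $k_0$ such that the following holds with probability at least $1-\exp\{-(cy^2b-o(1))n/d\}$. For every admissible $\chi:V\to[Q]$ there is a colouring $f:V\to[Q]$, depending on at most $k_0$ coordinates, such that

(a) $|\partial f|\le(b+\eta)n$;

(b) $|\{v\in B^*:\chi(v)\ne f(v)\}|\le\eta n$;

(c) $\big|\,|B^*\cap\chi^{-1}(j)|-y|f^{-1}(j)|\,\big|\le\eta n$ for all $j\in[Q]$.

For the hypercube we use the edge-isoperimetric theorem [19, 20]. Among subsets of $\{0,1\}^k$ of density $s$, the initial segment of the binary order has the smallest edge boundary, and this boundary has at least $2^ks\log_2(1/s)$ edges. Its exact size is $2^k\tau(s)$; see [25]. Indeed, both the normalized boundary and $\tau$ vanish at $0$, are symmetric about $1/2$, and satisfy $\tau(s)=s+\tau(2s)/2$ for $s\le1/2$.

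**Corollary 2.6 (hypercube, largest component).** Let $G=\{0,1\}^d$ and $c>1$. Then $L_1/(y2^d)$ satisfies an LDP with speed $2^d/d$ and rate function $cy^2\Phi_1$, where $\Phi_1(x)=\min\{\Phi(a):a_1=x\}$. Moreover:

(i) $\Phi_1(x)=\tau(x)$ for $x\in[\frac12,1]$.

(ii) For $0<x\le\frac12$ we have $0\le\Phi_1(x)-\frac12\log_2(1/x)\le2$. Also $\Phi_1(2^{-k})=k/2$ for $k\in\mathbb N$.

(iii) For $\frac12<x<1$,
$$\lim_{d\to\infty}\frac d{2^d}\log P\{L_1\le xy2^d\}=-cy^2\min_{1/2\le s\le x}\tau(s).$$
If $\frac12<x<\frac34$, the limit is $-cy^2/2$, and conditionally on this event $\Lambda\to(\frac12,\frac12,0,\dots)$ in probability.

*Proof.* The LDP follows from Theorem 2.4 by contraction. A partition with densities $s_1\ge s_2\ge\cdots$ satisfies
$$\operatorname{per}(\pi)\ge\tau(s_1),\qquad \operatorname{per}(\pi)\ge\frac12\sum_js_j\log_2\frac1{s_j}\ge\frac12\log_2\frac1{s_1}. \tag{2.1}$$
This gives the lower bounds in (i) and (ii).

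By lower semicontinuity it suffices to prove the upper bounds for dyadic $x$. For (i), take an initial segment and its complement. For $x=2^{-k}$, take the $2^k$ subcubes determined by $k$ coordinates. For $2^{-k}<x<2^{1-k}$, merge two adjacent subcubes of this partition and split their union into an initial segment of density $x$ and the remainder. The perimeter is then at most $k/2+1$.

The limit in (iii) follows because $\tau$ is continuous and $\Phi_1>\frac12=\tau(\frac12)$ on $[0,\frac12)$. On $[\frac12,\frac34]$ the first two terms of the series for $\tau$ add up to $\frac12$, and the third is positive in the interior. So for $x<\frac34$, every minimizer of $\Phi$ on $\{a_1\le x\}$ has $a_1=\frac12$. For such $a$, (2.1) gives $\Phi(a)\ge\frac14+\frac14\log_2(1/a_2)$. Hence the only minimizer is $(\frac12,\frac12,0,\dots)$, and the LDP gives the conditional convergence. ∎

**Corollary 2.7 (hypercube, shape of the component).** Let $G=\{0,1\}^d$, $c>1$, $x\in[\frac12,1]$ and $\delta>0$. For all small $\varepsilon>0$, conditionally on $|L_1/(y2^d)-x|<\varepsilon$, the following holds with probability tending to $1$. There is an image $A$ of an initial segment under an automorphism of the cube such that the largest component $\mathcal C_1$ satisfies
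$$|\mathcal C_1\,\triangle\,(A\cap B^*)|\le\delta2^d.$$

*Proof.* The conditioning event has probability at least $\exp\{-(cy^2\tau(x)+o(1))n/d\}$. So the conclusion of Theorem 2.5, with $Q=2$ and $b=\tau(x)+\eta$, holds with conditional probability tending to $1$.

Apply it to the colouring that singles out $\mathcal C_1$. We obtain a set $A'$ with $|\mathcal C_1\triangle(A'\cap B^*)|\le\eta n$, with density within $\varepsilon+\eta/y$ of $x$, and with at most $(\tau(x)+2\eta)n$ boundary edges.

Ellis, Keller and Lifshitz [17] proved that if the edge boundary of a set exceeds the minimum for its size by at most $l$, then the set differs in at most $Cl$ vertices from an automorphic image of an initial segment. Here $C$ is an absolute constant. Since $\tau$ is continuous, it remains to take $\eta$ and $\varepsilon$ small. ∎

**Remark 2.8.** We have no closed form for $\Phi_1$ on all of $(0,\frac12)$. Theorem 2.4 reduces this question to a deterministic partitioning problem.

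## 3 Exploration and Concentration Estimates

Assumption 2.1 is in force in this section and the next. For $W\subset V$, let $\mathcal C(W)$ be the union of the components of $G_p$ that meet $W$. Let $t(S)$ be the number of spanning trees of the induced graph $G[S]$.

**Lemma 3.1.** For $\emptyset\neq W\subset S\subset V$,
$$P\{\mathcal C(W)=S\}\le\prod_{v\in S\setminus W}\big(1-(1-p)^{d_S(v)}\big)\prod_{v\notin S}(1-p)^{d_S(v)}.$$
If $|W|=1<|S|$ and $G[S]$ is connected, then $P\{\mathcal C(W)=S\}$ is at least the right side multiplied by $t(S)/\prod_{v\in S}d_S(v)$.

*Proof.* The second product is the probability that all edges leaving $S$ are closed. Independently of this, every vertex of $S$ must be joined to $W$ inside $S$.

Explore $G[S]$ from $W$ by repeatedly testing an untested edge between a reached vertex $u$ and an unreached vertex $v$. Now replace each edge by two independent arcs, each open with probability $p$, and test the arc $v\to u$ instead. No edge is tested twice, so the law of the reached set is unchanged. We therefore need the probability that every vertex of $S$ has an open directed path to $W$.

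This event requires an open arc out of every $v\in S\setminus W$, which gives the upper bound. Conditionally on that requirement, select one open arc out of each such $v$ uniformly at random. The selected arcs are independent, and each is uniform among the $d_S(v)$ possibilities. If $|W|=1$, they form a tree directed towards $W$ with probability $t(S)/\prod_{v\in S\setminus W}d_S(v)$. ∎

**Lemma 3.2.** Let $G'$ be a spanning subgraph of $G$ with minimum degree $d-o(d)$. Open its edges independently with probability $c'/d$, where $c'\le c$. Let $B$ be the set of vertices in open clusters with at least $k$ vertices, where $k\to\infty$ and $k=o(d)$.

(a) $P\{v\in B\}=y(c')+o(1)$, uniformly in $v$.

(b) Let $Y=Y(B)$ be a nonincreasing function of the set $B$. Suppose that there are weights $w_u(B)\ge0$ and constants $\alpha,\beta\ge0$ such that, for all disjoint sets $A$ and $B$,
$$Y(B)-Y(B\cup A)\le\sum_{u\in A}w_u(B),\qquad\sum_uw_u(B)^2\le\alpha Y(B)+\beta.$$
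Then $\operatorname{Var}Y\le2ck^2(\alpha EY+\beta)$, and for $t>0$,
$$P\{Y>EY+t\}\le\exp\Big\{-\frac{t^2}{8ck^2(\alpha EY+\beta+\alpha t)}\Big\}.$$

*Proof.* (a) Until $k$ vertices have been found, each explored vertex has between $d-o(d)$ and $d$ unreached neighbours. The claim follows by comparison with the two corresponding binomial branching processes.

(b) Let $Y^e$ be the value of $Y$ after resampling the edge $e$. Put $V_+=\sum_eE'(Y-Y^e)_+^2$, where $E'$ averages over the resampling only.

The value of $Y$ can decrease only when a closed edge $e$ is opened. This adds to $B$ a set $A_e$ of at most $2k$ vertices, all lying in clusters that touch $e$ and have fewer than $k$ vertices. Each vertex belongs to $A_e$ for at most $kd$ edges $e$. By the Cauchy–Schwarz inequality,
$$V_+\le\frac cd\sum_e2k\sum_{u\in A_e}w_u^2\le2ck^2(\alpha Y+\beta).$$
The Efron–Stein inequality states that $\operatorname{Var}Y\le EV_+$. By [11, Theorem 5], a bound $V_+\le a_1Y+a_2$ implies
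$$P\{Y>EY+t\}\le\exp\{-t^2/(4a_1EY+4a_2+2a_1t)\}.$$
Both claims follow. ∎

## 4 Proof of Theorem 2.3

For $\delta\ge0$ put
$$U_\delta(a)=\sum_v\Big[a_v\log\big(g((Ma)_v)+\delta\big)-c(1-a_v)(Ma)_v\Big].$$
Then $-nF(a)=\sum_vh(a_v)+U_0(a)$.

**Lemma 4.1.** (a) For $x\ge y$ with $x>0$ we have $I_G(x)=R(x\|g(x))$. This expression vanishes at $y$ and is continuous and strictly increasing on $[y,1]$.

(b) If $a'=(1-\delta)a$ or $a'=(1-\delta)a+\delta$, then $F(a')\le F(a)+o_\delta(1)$.

(c) For every $x_0>0$, the functions $I_G$ are uniformly equicontinuous on $[x_0,1]$.

*Proof.* (a) The function
$$R_+(s\|t)=R(s\|t)1_{\{s\ge t\}}=\sup_{\theta\ge0}\big[\theta s-\log(1-t+te^\theta)\big]$$
is jointly convex and is nonincreasing in $t$. Since $g$ is concave, $(s,u)\mapsto R_+(s\|g(u))$ is convex.

If $a$ has mean $x$, then so does $Ma$. Jensen's inequality gives $F(a)\ge R_+(x\|g(x))$, which equals $R(x\|g(x))$ when $x\ge y$. The constant vector attains this value. As a function of $x\in[y,1]$, the value is convex, zero at $y$ and positive elsewhere, so it is strictly increasing.

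(b) Apart from $a_v\log(1/g((Ma)_v))$, the summands of $nF$ are uniformly continuous in $(a_v,(Ma)_v)$. In the first case $g(Ma')\ge(1-\delta)g(Ma)$, so this term increases by at most $-\log(1-\delta)$. In the second case $Ma'\ge\max(Ma,\delta)$, so it increases by at most $\delta\log(1/g(\delta))$.

(c) Part (b) gives equicontinuity on compact subsets of $(0,1)$, and part (a) covers a neighbourhood of $1$. ∎

**Lemma 4.2.** Let $J\subset(0,1]$ be a fixed compact interval and let $k=o(n)$. The probability that some union of at most $k$ components has size in $nJ$ is at most $\exp\{-n\min_JI_G+o(n)\}$.

*Proof.* Fix $\delta\in(0,1)$. For large $d$ and all $j\le d$ we have $1-(1-p)^j\le g(j/d)+\delta$. Lemma 3.1 therefore gives
$$P\{\mathcal C(W)=S\}\le\delta^{-k}e^{U_\delta(1_S)}\qquad\text{when }|W|\le k.$$
There are $e^{o(n)}$ such sets $W$. It remains to bound the sum of $e^{U_\delta(1_S)}$ over the sets $S$ with $|S|\in nJ$.

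Keep each vertex of $S$ independently with probability $d^{-1/2}$, and call the result $S'$. Then $E|S'|\le nd^{-1/2}$, and a variance computation gives $E\|M1_S-\sqrt d\,M1_{S'}\|_1\le nd^{-1/4}$. For each $S$, fix an $S'$ for which neither quantity exceeds three times the stated bound. Grouping the sets $S$ according to $S'$ produces $e^{o(n)}$ classes. Within a class, the vectors $M1_S$ are at $\ell^1$ distance at most $6nd^{-1/4}$ from each other.

On one class, let $\nu$ be the probability measure proportional to $e^{U_\delta(1_S)}$, and let $a=E_\nu1_S$. The mean of $a$ lies in $J$, and the entropy of $\nu$ is at most $\sum_vh(a_v)$. Each summand of $U_\delta$ is affine in $a_v$ and Lipschitz in $(Ma)_v$. Hence
$$\log\sum_{S\text{ in the class}}e^{U_\delta(1_S)}=\operatorname{Ent}(\nu)+E_\nu U_\delta(1_S)\le\sum_vh(a_v)+U_\delta(a)+o(n),$$
where $\operatorname{Ent}$ denotes Shannon entropy.

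Let $a'=(1-\sqrt\delta)a+\sqrt\delta$. Then
$$g(Ma')\ge g(\sqrt\delta),\qquad g(Ma)+\delta\le g(Ma')\big(1+\delta/g(\sqrt\delta)\big).$$
It follows that $\sum_vh(a_v)+U_\delta(a)\le-nF(a')+o_\delta(1)n$. Apply Lemma 4.1(c) and let $\delta\to0$. ∎

**Lemma 4.3.** For $x\in(0,1]$ and $\varepsilon>0$, we have $P\{E^{n,\varepsilon}(x)\}\ge\exp\{-nI_G(x)-o(n)\}$.

*Proof.* We first construct a connected set $D$ of size $o(n)$ in which every vertex of $G$ has at least $\sqrt d/2$ neighbours. Sample the vertices independently with probability $d^{-1/2}$, and add all neighbours of every vertex that has too few sampled neighbours. The expected size is at most $nd^{-1/2}+nde^{-\sqrt d/8}$. The resulting set is dominating and $G$ is connected, so the set can be made connected by at most tripling its size.

Kostochka [24] proved that a connected simple graph with $N$ vertices and minimum degree $j\ge2$ has at least $j^{-O(N\log j/j)}\prod_v\deg(v)$ spanning trees. Every $S\supset D$ induces a connected graph with minimum degree at least $\sqrt d/2$. Lemma 3.1 thus gives, uniformly in $S\supset D$,
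$$P\{S\text{ is a component}\}\ge\exp\{U_0(1_S)-o(n)\}. \tag{4.1}$$

Fix $\delta<\varepsilon/2$. By Lemma 4.1(b) there is a vector $a\ge\delta$, with mean within $\delta$ of $x$, such that $F(a)\le I_G(x)+o_\delta(1)$. Let $S$ contain $D$, and let it contain each other vertex $v$ independently with probability $a_v$.

Then $E\|M1_S-Ma\|_1=o(n)$. Moreover $(M1_S)_v\ge1/d$ always, and $(M1_S)_v<\delta/2$ with probability at most $e^{-\delta d/8}$. So replacing $M1_S$ by $Ma$ in $U_0(1_S)$ causes an error whose absolute value has mean $o(n)$. After this replacement we have a sum of independent bounded terms.

By Chebyshev's inequality, the following three statements hold with probability tending to $1$:

- $\big||S|-xn\big|\le\varepsilon n$;
- $U_0(1_S)\ge U_0(a)-o(n)$;
- the value taken by $S$ has probability at most $\exp\{-\sum_vh(a_v)+o(n)\}$.

Consequently at least $\exp\{\sum_vh(a_v)-o(n)\}$ sets $S\supset D$ have the first two properties. Sum (4.1) over these sets and divide by $n$, the largest possible number of components. Finally let $\delta\to0$. ∎

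Part (i) of Theorem 2.3 follows from Lemmas 4.1(c), 4.2 and 4.3. The upper bound in (ii) is Lemma 4.2 with $J=[x,1]$, combined with Lemma 4.1(a). For $x<1$ the lower bound follows by applying Lemma 4.3 slightly to the right of $x$. For $x=1$ it is (4.1) with $S=V$. ∎

## 5 Large Deviation Upper Bound

Assumption 2.2 is in force from now on. Fix $Q$, and put $\lambda=\log d$ and $K=\lambda^2$. The following three lemmas are deterministic, and are proved in Section 7.

**Lemma 5.1.** There is a family $\mathcal N$ of colourings with $|\mathcal N|=e^{o(n/d)}$ such that every colouring $f_0$ differs from some $f\in\mathcal N$ at no more than $16|\partial f_0|/d+n/d$ vertices.

**Lemma 5.2.** Let $B\subset V$ be a disjoint union of blocks with at least $k$ vertices each, where $K\le k\le d$. Let $f$ be a colouring, and let $n/d\le t=O(n)$. The number of maps $B\to[Q]$ that are constant on blocks and differ from $f$ at no more than $t$ vertices is $\exp\{O(t\lambda/k)\}$.

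**Lemma 5.3.** Given $b,\eta>0$, there is $k_0$ such that the following holds for large $m$. Let $f$ be a colouring and let $Z\subset V$ satisfy $|Z|\le nd^{-2/3}$. Suppose that at most $bn$ edges of $\partial f$ have no endpoint in $Z$. Then there is a colouring $f'$, depending on at most $k_0$ coordinates, such that
$$|\{f\ne f'\}|\le\eta n,\qquad|\partial f'|\le(b+\eta)n.$$

### 5.1 Coarse description of the components

Fix $c_0\in(1,c)$ and put $y_0=y(c_0)$. Write $G_p=\omega_0\cup\omega_1$, where $\omega_0$ and $\omega_1$ are independent percolations with parameters $c_0/d$ and $p_1$. Then $(c-c_0)/d\le p_1\le c/d$. Let $B\subset B^*$ be the set of vertices in $\omega_0$-clusters with at least $K$ vertices.

Let $\mathcal N'=\{f\in\mathcal N:|\partial f|\le n\lambda^6\}$. We say that $f$ *describes* $\chi$ if
$$|\{v\in B:\chi(v)\ne f(v)\}|\le n\lambda^6/d.$$

**Lemma 5.4.** Outside a negligible event, every admissible colouring is described by some $f\in\mathcal N'$.

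*Proof.* Put $t_0=n\lambda^5/d$ and $u_v=d_B(v)/d$. Let $Z=\{v:u_v\le y_0/4\}$.

*Step 1: the event $|Z|>t_0$ is negligible.* Apply Lemma 3.2 to the function $-u_v$, with $\alpha=0$ and $\beta=1/d$. This gives $P\{u_v\le y_0/2\}\le e^{-\Omega(d/K^2)}$. Hence
$$Y=\sum_v(y_0/2-u_v)_+^2$$
satisfies $EY\le n/d$ for large $d$.

By convexity, Lemma 3.2(b) applies to $Y$ with the weights $w_u=\frac2d\sum_{v\sim u}(y_0/2-u_v)_+$. Jensen's inequality gives $\sum_uw_u^2\le4Y$. Since $Y\ge|Z|y_0^2/16$, we obtain
$$P\{|Z|>t_0\}\le e^{-\Omega(t_0/K^2)}=e^{-\Omega(\lambda n/d)}.$$

*Step 2: the cost of one colouring.* Condition on an $\omega_0$ with $|Z|\le t_0$. Let $\chi:B\to[Q]$ be constant on $\omega_0$-clusters. Let $N_i$ be the number of paths of length $i$ in $G$ whose endpoints lie in $B$ and have different colours. Put
$$\mathcal E(\chi)=N_1/d+N_3/d^3\le n.$$
If $\chi$ is the restriction of an admissible colouring, then none of the paths counted by $N_1$ or $N_3$ is open in $\omega_1$.

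For the paths of length one this has probability at most $e^{-p_1N_1}$. For the paths of length three we use Janson's inequality [21, Theorem 2.14], which gives the bound $\exp(-\mu^2/(2\bar\Delta))$. Here $\mu=N_3p_1^3$, and $\bar\Delta$ is the sum, over ordered pairs of these paths that share an edge, of the probability that both are open. Equal pairs are included.

A given path shares an edge with $O(d^j)$ paths of length three that have exactly $j$ edges outside it. Since $p_1\le c/d$, we get $\bar\Delta=O(\mu)$. Thus, for a constant $\kappa>0$,
$$P\{\chi\text{ extends to an admissible colouring}\mid\omega_0\}\le e^{-\kappa\mathcal E(\chi)}. \tag{5.1}$$

*Step 3: counting colourings.* Suppose that $\mathcal E(\chi)\le t$, where $t_0\le t\le2n$. For each $v\in V$, let $f_0(v)$ be a most frequent colour among the neighbours of $v$ in $B$. If $v\notin Z$, at least $y_0d/(4Q)$ of these neighbours have colour $f_0(v)$.

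Consequently, a vertex $v\in B\setminus Z$ with $\chi(v)\ne f_0(v)$ lies on $\Omega(d)$ of the edges counted by $N_1$. Likewise, an edge of $\partial f_0$ with no endpoint in $Z$ is the middle edge of $\Omega(d^2)$ of the paths counted by $N_3$. Since $|Z|\le t$, it follows that
$$|\{v\in B:\chi(v)\ne f_0(v)\}|=O(t),\qquad|\partial f_0|=O(dt).$$
Lemma 5.1 provides an $f\in\mathcal N$ that differs from $f_0$ at $O(t)$ vertices. Hence
$$|\{v\in B:\chi(v)\ne f(v)\}|=O(t),\qquad|\partial f|=O(dt). \tag{5.2}$$
By Lemma 5.2, the number of $\chi$ with $\mathcal E(\chi)\le t$ is at most $|\mathcal N|e^{O(t/\lambda)}=e^{o(t)}$, uniformly in $t$.

*Step 4: the union bound.* For $t=2t_0,4t_0,\dots$, sum (5.1) over the colourings with $t/2<\mathcal E(\chi)\le t$. The total is $e^{-\Omega(t_0)}$. So, outside a negligible event, the restriction of every admissible colouring has $\mathcal E\le t_0$. The lemma now follows from (5.2) with $t=t_0$. ∎

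### 5.2 The cost of an interface

For $f\in\mathcal N'$, let $Z_f$ be the set of vertices incident to more than $d^{3/4}$ edges of $\partial f$. For large $d$,
$$|Z_f|\le2n\lambda^6d^{-3/4}\le nd^{-2/3}.$$
Let $\Gamma_f$ be the set of edges of $\partial f$ with no endpoint in $Z_f$.

**Lemma 5.5.** Fix $b>0$. Uniformly over $f\in\mathcal N'$ with $|\Gamma_f|>bn$,
$$P\{f\text{ describes some admissible colouring}\}\le\exp\{-(cy_0^2b-o(1))n/d\}.$$

*Proof.* Fix a set $\Gamma\subset\Gamma_f$ of $\lceil bn\rceil$ edges. Every vertex meets at most $d^{3/4}$ of them. Let $B'\subset B$ be the set of vertices in clusters of $\omega_0\setminus\Gamma$ with at least $\lambda^8$ vertices. Let $N$ be the number of edges of $\Gamma$ with both endpoints in $B'$.

By Lemma 3.2(a) and Harris's inequality, $EN\ge(y_0^2-o(1))bn$. Apply Lemma 3.2(b) to $-N$, taking $w_u$ to be the degree of $u$ in $\Gamma$, so that $\sum_uw_u^2\le2d^{3/4}|\Gamma|$. For fixed $\delta>0$ we get
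$$P\{N<(y_0^2-\delta)bn\}\le\exp\{-\Omega(n\lambda^{-16}d^{-3/4})\},$$
so this event is negligible.

Condition on $\omega_0\setminus\Gamma$, and suppose that $N\ge(y_0^2-\delta)bn$. The edges of $\Gamma$ are still open in $G_p$ independently, with the full probability $p$.

If $f$ describes an admissible $\chi$, then $\chi|_{B'}$ is constant on the clusters that make up $B'$, and it differs from $f$ at no more than $n\lambda^6/d$ vertices. By Lemma 5.2 with $k=\lambda^8$, there are $\exp\{O(n/(\lambda d))\}$ such maps on $B'$.

Each of these maps gives different colours to the endpoints of at least
$$N-d^{3/4}\cdot n\lambda^6/d=N-o(n)$$
edges of $\Gamma$, and all these edges must be closed. For a given map this has conditional probability at most $\exp\{-p(N-o(n))\}$. Take a union bound over the maps and let $\delta\to0$. ∎

### 5.3 Completing the proof of Theorem 2.5

Put $\delta=\eta/(10Q)$, and take $c_0$ so close to $c$ that $y-y_0\le\delta$. Outside a negligible event,
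$$|B^*|\le(y+\delta)n,\qquad|B\cap f^{-1}(j)|\ge y|f^{-1}(j)|-2\delta n\quad\text{for all }f\in\mathcal N,\ j\in[Q]. \tag{5.3}$$
The first bound follows from Lemmas 4.1(a) and 4.2, since $B^*$ is a union of at most $n/K$ components. For given $f$ and $j$, the second bound fails with probability $e^{-\Omega(n/K^2)}$, by Lemma 3.2.

By Lemmas 5.4 and 5.5, with probability at least $1-\exp\{-(cy_0^2b-o(1))n/d\}$, the bounds (5.3) hold and every admissible $\chi$ is described by some $f\in\mathcal N'$ with $|\Gamma_f|\le bn$. Apply Lemma 5.3 to $f$ and $Z_f$, with $\delta$ in place of $\eta$. The resulting colouring $f'$ satisfies (a).

From (5.3) we obtain
$$|B^*\setminus B|\le(2Q+1)\delta n,\qquad\big|\,|B^*\cap f^{-1}(j)|-y|f^{-1}(j)|\,\big|\le2Q\delta n.$$
Since $f$ describes $\chi$ and $|\{f\ne f'\}|\le\delta n$, the colouring $f'$ also satisfies (b) and (c).

Neither $k_0$ nor the event in the theorem depends on $c_0$. Letting $c_0\uparrow c$ replaces $y_0$ by $y$ in the exponent. ∎

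### 5.4 The upper bound in Theorem 2.4

Fix $a\in\mathcal A$ and $0<b<\Phi(a)$. Choose $\varepsilon>0$ and $b'>b$ such that $\operatorname{per}(\pi)\ge b'$ whenever $\|s(\pi)-a\|_\infty<2\varepsilon$. Then choose $\eta<b'-b$ and $\ell\in\mathbb N$ with $(2/\ell+2\eta)/y<\varepsilon$.

Give the $\ell$ largest components the colours $1,\dots,\ell$, in order. Every other component has at most $n/\ell$ vertices. These components can therefore be packed greedily into at most $\ell$ further colour classes, each with at most $2n/\ell$ vertices. This defines an admissible colouring $\chi$ with $Q=2\ell$.

Suppose that the conclusion of Theorem 2.5 holds, and let $f$ be the colouring it provides. By (c), the sequence $(|f^{-1}(j)|/n)_{j\ge1}$ is within $\varepsilon$ of $\Lambda$ in the supremum norm. Sorting the sequence does not increase this distance. By (a), the partition of $H^m$ given by $f$ has perimeter less than $b'$. Hence $\|\Lambda-a\|_\infty\ge\varepsilon$. We have shown that
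$$\limsup_{m\to\infty}\frac dn\log P\{\|\Lambda-a\|_\infty<\varepsilon\}\le-cy^2b.$$
Since $\mathcal A$ is compact, the upper bound for closed sets follows by a finite covering. ∎

## 6 Large Deviation Lower Bound

We first extract a law of large numbers from the upper bound. Call a copy of $H$ in $H^k$, obtained by varying one coordinate, a *line*. A line that meets two parts of a partition $\pi$ contains an edge of $\partial\pi$. The Efron–Stein inequality, summed over the indicators of the parts, therefore gives
$$1-s_1\le\sum_js_j(1-s_j)\le q\operatorname{per}(\pi).$$
So $\Phi(a)\ge(1-a_1)/q$. By Section 5.4, with probability tending to $1$,
$$L_1\ge(y-o(1))n. \tag{6.1}$$

By the definition of $\Phi$, it suffices to prove that, for every partition $\pi=(A_1,\dots,A_Q)$ of some $H^k$ and every $\varepsilon>0$,
$$\liminf_{m\to\infty}\frac dn\log P\{\|\Lambda-s(\pi)\|_\infty<\varepsilon\}\ge-cy^2\operatorname{per}(\pi). \tag{6.2}$$

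*Step 1: reduction to connected parts.* Lift $\pi$ to $H^k\times H^l$. For large $l$, the graph $H^l$ has a spanning tree with at least three vertices and with distinct leaves $z_1,\dots,z_Q$. Reassign $H^k\times\{z_j\}$ to the $j$-th part, for each $j$. All parts are then connected, and the densities and perimeter change by $O(lq^{-l})$. So we may assume that each $A_j$ is connected.

*Step 2: edges within fibres.* Write $G=H^k\times H^{m-k}$. Call the edges inside the fibres $\{x\}\times H^{m-k}$ *vertical*, and the other edges *horizontal*. Each vertex meets $kr$ horizontal edges. Reveal the vertical edges. Call a vertical cluster *large* if it has at least $K$ vertices, and *small* otherwise.

Put $n'=q^{m-k}$. With probability tending to $1$, the following statements hold.

- In each fibre, the large clusters contain $(y+o(1))n'$ vertices.
- For each edge $xx'$ of $H^k$, the number of $z$ such that both $(x,z)$ and $(x',z)$ lie in large clusters is $(y^2+o(1))n'$.
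- Each fibre contains a cluster with $(y+o(1))n'$ vertices, which we call its giant.

The first two statements follow from the mean and variance estimates in Lemma 3.2, together with the independence of the fibres. The third follows from the first and from (6.1), applied to $H^{m-k}$ with constants $c'\uparrow c$.

Condition on vertical edges with these properties. The giants of any two adjacent fibres are then joined by an edge of $G$. Choose one such edge for each edge of $H^k$ that lies inside a part.

*Step 3: edges between fibres.* Consider the following events.

- $E_1$: every horizontal edge that joins large clusters in different parts is closed.
- $E_2$: all the chosen edges are open.
- $E_3$: no small cluster meets two open horizontal edges, and at most $n/\sqrt d$ open horizontal edges meet small clusters.

These events depend on disjoint sets of edges, so they are independent. We have
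$$P(E_1)=(1-p)^{(y^2\operatorname{per}(\pi)+o(1))n},\qquad P(E_2)=p^{O(1)}.$$
At most $nK(kr)^2$ pairs of horizontal edges meet a common small cluster. All the conditions in $E_3$ are decreasing, so the inequalities of Harris and Markov give
$$P(E_3)\ge(1-o(1))(1-p^2)^{nK(kr)^2}=e^{-o(n/d)}.$$

On $E_3$, a self-avoiding open path between two large clusters cannot pass through a small cluster. So on $E_1\cap E_3$, large clusters in different parts are not connected. On $E_2$, the giants within each part are all connected to each other.

The remaining large clusters contain $o(n)$ vertices. The small clusters that meet an open horizontal edge contain at most $Kn/\sqrt d=o(n)$ vertices. Hence $\|\Lambda-s(\pi)\|_\infty=o(1)$ on $E_1\cap E_2\cap E_3$. This proves (6.2). Together with Section 5.4 it proves Theorem 2.4; see [15, Theorem 4.1.11]. ∎

## 7 Proofs of Auxiliary Lemmas

### 7.1 Proof of Lemma 5.1

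Two distinct vertices of $H^m$ have at most $r+1$ common neighbours. Thus $M^2(v,u)\le(r+1)/d^2$ for $u\ne v$, while $M^2(v,v)=1/d$.

Let $X$ contain each vertex independently with probability $\theta=d^{-3/2}$, and put
$$S_j(v)=\theta^{-1}\sum_{u\in X\setminus\{v\}}M^2(v,u)\,1_{\{f_0(u)=j\}}.$$
This is a sum of independent terms in $[0,(r+1)d^{-1/2}]$, and its mean is at most $1$. By Bernstein's inequality, it deviates from its mean by more than $1/10$ with probability $e^{-\Omega(\sqrt d)}$. So we can fix a set $X$ with $|X|\le2\theta n$ for which such a deviation occurs at no more than $n/d$ vertices.

Let $f(v)$ be the least $j$ that maximizes $S_j(v)$. The colouring $f$ is determined by the pair $(X,f_0|_X)$, and there are $e^{O(\theta n\lambda)}=e^{o(n/d)}$ such pairs. Let $\mathcal N$ consist of all colourings obtained in this way.

Let $\rho_v$ be the probability that a two-step random walk from $v$ ends at a colour other than $f_0(v)$. If $\rho_v\le1/4$ and no deviation occurs at $v$, then $f(v)=f_0(v)$. By stationarity of the walk, $\sum_v\rho_v\le4|\partial f_0|/d$. Hence at most $16|\partial f_0|/d$ vertices have $\rho_v>1/4$. ∎

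### 7.2 Proof of Lemma 5.2

Assign to each block a most frequent value of $f$ on it. A map that takes a different value on the block disagrees with $f$ on at least half of the block. So it does this on at most $j=2t/k$ blocks. The number of maps is therefore at most
$$\sum_{i\le j}\binom niQ^i\le(enQ/j)^j.$$
Since $n/j\le d^2$, this is $\exp\{O(t\lambda/k)\}$. ∎

### 7.3 Proof of Lemma 5.3

Inner products and norms refer to the uniform probability measure on $V$. Let $E_i$ be the operator that averages over coordinate $i$. Put $D_i=\mathrm{Id}-E_i$ and $T_s=\exp(-s\sum_iD_i)$.

We use hypercontractivity in the following form [28, Chapter 10]. For each $s>0$ there is $\gamma=\gamma(s,q)>0$, independent of $m$, such that $\|T_s\psi\|_2\le\|\psi\|_{2/(1+\gamma)}$ for all functions $\psi$.

Let $\varphi$ be the indicator of one colour class of $f$.

*Step 1: a pointwise gradient bound.* Write $\operatorname{osc}_i\psi(x)$ for the oscillation of $\psi$ on the line through $x$ in direction $i$. We claim that for every $x$,
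$$\sum_i\big(\operatorname{osc}_iT_s\varphi(x)\big)^2\le\sigma(s)^2,\qquad\text{where }\sigma(s)=\Big(\frac q{e^s-1}\Big)^{1/2}. \tag{7.1}$$

We have $T_s\varphi(x)=E\varphi(X)$, where the coordinates $X_i$ are independent, and $X_i$ equals $x_i$ with probability $e^{-s}$ and is uniform otherwise. Let $\varphi_i(z)=E[\varphi(X)\mid X_i=z]$. Then $\operatorname{osc}_iT_s\varphi(x)=e^{-s}\operatorname{osc}\varphi_i$.

Every value of $X_i$ has probability at least $(1-e^{-s})/q$, so
$$\operatorname{Var}\varphi_i(X_i)\ge\frac{1-e^{-s}}{2q}(\operatorname{osc}\varphi_i)^2.$$
By independence, $\sum_i\operatorname{Var}\varphi_i(X_i)\le\operatorname{Var}\varphi(X)\le1/4$. This proves (7.1).

*Step 2: the contribution of $Z$.* Let $b_in$ be the number of edges of $\partial f$ in direction $i$ with no endpoint in $Z$, so that $\sum_ib_i\le b$. Write $D_i\varphi=\alpha_i+\beta_i$, where $\beta_i$ is the restriction of $D_i\varphi$ to the lines in direction $i$ that meet $Z$. Both functions are bounded by $1$ in absolute value. Since $H$ is connected, the support of $\alpha_i$ has density at most $qb_i$.

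Charge each line that meets $Z$ to one of its vertices in $Z$. By (7.1) and the Cauchy–Schwarz inequality,
$$\sum_i|\langle\beta_i,D_iT_s\varphi\rangle|\le\frac qn\sum_{x\in Z}\sum_i\operatorname{osc}_iT_s\varphi(x)\le q\,d^{-2/3}\sqrt m\,\sigma(s)=o(1)\,\sigma(s). \tag{7.2}$$

*Step 3: few coordinates matter.* Fix $s_0,\zeta>0$ and let $J=\{i:b_i\ge\zeta\}$. Then $|J|\le b/\zeta$. Let $\varphi=\sum_{S\subset[m]}\varphi_S$ be the orthogonal (Efron–Stein) decomposition, and put
$$e_i(s)=\langle D_i\varphi,D_iT_s\varphi\rangle=\sum_{S\ni i}e^{-s|S|}\|\varphi_S\|_2^2.$$
Writing $1=(1-e^{-s_0|S|})+e^{-s_0|S|}$, we obtain
$$\sum_{S\not\subset J}\|\varphi_S\|_2^2\le\int_0^{s_0}\sum_ie_i(s)\,ds+\sum_{i\notin J}e_i(s_0). \tag{7.3}$$

Substitute $D_i\varphi=\alpha_i+\beta_i$ in the first argument of each inner product. Since $\sigma$ is integrable, (7.2) shows that the functions $\beta_i$ contribute $o(1)$ to the right side of (7.3).

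The functions $\alpha_i$ contribute at most $qbs_0$ to the integral. By hypercontractivity with $\gamma=\gamma(s_0/2,q)$ and by (7.1), their contribution to the last sum is
$$\sum_{i\notin J}\langle T_{s_0/2}\alpha_i,D_iT_{s_0/2}\varphi\rangle\le\Big(\sum_{i\notin J}(qb_i)^{1+\gamma}\Big)^{1/2}\sigma(s_0/2)\le\big(qb(q\zeta)^\gamma\big)^{1/2}\sigma(s_0/2).$$
Given $\xi>0$, choose first $s_0$ and then $\zeta$ so small that the left side of (7.3) is at most $\xi/Q$ for all large $m$ and all colours.

*Step 4: freezing the other coordinates.* Let $z$ be a uniformly random assignment of the coordinates outside $J$, and put $f_z(x)=f(x_J,z)$. The left side of (7.3), summed over the colours, equals $E|\{f_z\ne f\}|/n$. Also, $E|\partial f_z|$ is the number of edges of $\partial f$ whose direction lies in $J$. Therefore
$$E|\{f_z\ne f\}|\le\xi n,\qquad E|\partial f_z|\le bn+r|J||Z|=(b+o(1))n.$$

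By Markov's inequality, $|\{f_z\ne f\}|\le\eta n$ with probability at least $1-\xi/\eta$. Some $z$ in this event satisfies
$$|\partial f_z|\le\frac{(b+o(1))n}{1-\xi/\eta}.$$
This is at most $(b+\eta)n$ when $\xi$ is small and $m$ is large. Take $f'=f_z$ and $k_0=\lceil b/\zeta\rceil$. ∎
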